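\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mbx}{\mathbf{x}}
\newcommand{\mbu}{\mathbf{u}}
\newcommand{\mbg}{\mathbf{g}}
\newcommand{\mbz}{\mathbf{z}}
\newcommand{\mbD}{\mathbf{D}}
\newcommand{\mbI}{\mathbf{I}}
\newcommand{\mbJ}{\mathbf{J}}
\newcommand{\mbK}{\mathbf{K}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\msD}{\mathscr{D}}
\newcommand{\mblam}{\bm{\lambda}}
\newcommand{\p}{\partial}

\begin{document}
\title{Conservation laws that depend on constrained functions:\\ a short proof of the extended Noether $1\tfrac12$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
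\maketitle

\begin{abstract}
Hydon and King have extended the theorem known as Noether $1\tfrac12$ to systems of partial differential equations that need not be variational. This paper gives a short, self-contained proof of their result for an arbitrary complete set of linear constraints. One writes down a single operator identity, applies its adjoint to the constant $1$, and integrates by parts. The proof also yields a formula for the Lagrange multipliers that involves differentiation only.
\end{abstract}

\section{Introduction}

A system of partial differential equations (PDEs) may have conservation laws that contain functions of the independent variables. In 1918, Noether \cite{noether} dealt with the two extreme cases for variational problems, in which these functions are either constant or entirely free. Hydon \& Mansfield \cite{hydman} filled the gap by allowing linear differential constraints on the functions; their result is nicknamed Noether $1\tfrac12$. The main theorem of Hydon \& King \cite[Theorem 3.1]{hydking} removes the need for a variational formulation. It states that any such family of conservation laws is equivalent to one that is built from the constraint operator, its adjoint and a tuple $\mblam$ of Lagrange multipliers.

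The Liouville equation, $\mcA:=u_{xt}-e^u=0$, shows how $\mblam$ can be found directly. Whenever $g_t=0$, the expression $\mcC=(gu_x+g_x)\mcA$ is the divergence of the flux
\[
F^x=-ge^u,\qquad F^t=\tfrac12 gu_x^2+g_xu_x.
\]
For an unrestricted function $g(x,t)$, there is a remainder, which is an operator applied to the constraint:
\[
D_xF^x+D_tF^t-\mcC=R(g_t),\qquad R=\tfrac12u_x^2+u_xD_x.
\]
Applying the adjoint of $R$ to the constant $1$ gives the classical first integral,
\[
\lambda=R^\dagger 1=\tfrac12u_x^2-u_{xx}.
\]
We show that the same calculation proves the general theorem.

The ingredients of this calculation have appeared before. Evaluating an adjoint at $1$ is how Vinogradov's school obtains the generating function of a conservation law (see Krasil'shchik \& Verbovetsky \cite{krasver}). The closest precedent is due to Anco, Bluman \& Wolf \cite{abw}. In their work on linearizing transformations, they release the constraints and read off the new dependent variables from a conservation law of the augmented system. For an arbitrary function of time, Anco \& Recio \cite{ancorecio} obtain the reduced flux as an alternating sum of derivatives, of the same type as formula \eqref{formula} below. Functions of only some independent variables are also treated by Rosenhaus \& Shankar \cite{rosenshank} and Popovych \& Bihlo \cite{popbih}.

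For general constraints and systems, the only earlier proof that we know of is the one in \cite{hydking}. It starts from a lemma on Euler--Lagrange operators with subsidiary variables, treats free and constrained functions separately, and appeals to the Lagrange multiplier rule. It then passes to the characteristic form, uses the lemma again, integrates by parts, and finally compares different choices of $\mblam$. That $\mblam$ exists as a function on the jet space is asserted there, rather than derived.

In the proof below, the integration by parts is retained and one operator identity replaces all of the other steps. We fix notation and obtain the identity by finite-dimensional linear algebra (Section 2), then prove and illustrate the theorem (Section 3). We also spell out a convention on how the family is written. This convention is tacit in \cite{hydking} and excludes no family, but the theorem is false without it (Example \ref{exconv}).

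\section{Preliminaries}

\subsection{Conservation laws and adjoints}

Our notation follows \cite{hydking}. The independent and dependent variables are $\mbx=(x^1,\dots,x^N)$ and $\mbu$, and $[\mbu]$ stands for finitely many derivatives of $\mbu$, including $\mbu$ itself. The total derivatives are $D_i$. For a multi-index $\mbJ$, their product is $\mbD_\mbJ$, and $(-\mbD)_\mbJ=(-1)^{|\mbJ|}\mbD_\mbJ$. Repeated indices are summed. We work locally, with coefficients that are either all analytic or all smooth.

Let $\mcA=0$ be a system of PDEs with components $\mcA_\mu(\mbx,[\mbu])$. As in \cite{hydking}, the system and its integrability conditions are solved for their leading derivatives, and $f|_0$ is the result of using them to eliminate these and their derivatives from $f$. So $f|_0=0$ means that $f$ vanishes on solutions. This property is preserved by sums, by multiplication by any function, and by total differentiation.

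A \textit{conservation law} is an expression $\mcC=D_iF^i$ such that $\mcC|_0=0$. It is \textit{trivial} if the flux can be chosen so that every $F^i|_0=0$. Conservation laws that differ by a trivial one are \textit{equivalent}. A \textit{syzygy} is a differential relation between the $\mcA_\mu$ that holds identically.

By an \textit{operator}, we mean a finite sum $P=p^\mbJ(\mbx,[\mbu])\mbD_\mbJ$. Its formal adjoint is given by $P^\dagger f=(-\mbD)_\mbJ(p^\mbJ f)$, and obeys the usual rules (see Olver \cite{olver}),
\begin{equation}\label{adj}
(P\circ R)^\dagger=R^\dagger\circ P^\dagger,\qquad D_i^\dagger=-D_i.
\end{equation}
Repeated use of $aD_ib=D_i(ab)-bD_ia$ gives the formula for integration by parts,
\begin{equation}\label{parts}
a\,\mbD_\mbJ b-b\,(-\mbD)_\mbJ a=D_iB^i,
\end{equation}
in which each $B^i$ is a sum of terms of the form $\pm(\mbD_\mbI a)(\mbD_\mbK b)$.

\subsection{Complete sets of constraints}

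Let $\mbg=(g^1,g^2,\dots)$ consist of smooth functions of $\mbx$, and write $g^r_\mbJ=\mbD_\mbJ g^r$; any one expression involves finitely many of these. We call $\mbg$ \textit{admissible} if it is a local solution of the constraints
\begin{equation}\label{constr}
\msD^l_rg^r=0,\qquad l=1,2,\dots,
\end{equation}
where the $\msD^l_r$ are operators with coefficients that are functions of $\mbx$ alone. A \textit{consequence} of the constraints is a finite sum $b^\mbJ_l(\mbx)\,\mbD_\mbJ(\msD^l_rg^r)$. At each $\mbx$, it is a linear form in the variables $g^r_\mbJ$.

Hydon \& King call the constraints \textit{complete} if $\mbg$ is arbitrary apart from \eqref{constr}, with no further integrability conditions. Thus the consequences are the only restrictions on the derivatives of $\mbg$ at a point. In precise terms:
\begin{quote}
Given $\mbx_0$, any finite set of derivatives $g^r_\mbJ$ is contained in a finite list $\mbz$ with the following property. If all consequences that involve only $\mbz$ vanish at $(\mbx_0,\mbz_0)$, then $\mbz(\mbx_0)=\mbz_0$ for some admissible $\mbg$.
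\end{quote}
Usually, $\mbz$ consists of all derivatives up to a sufficiently high order. With this choice, the property is the familiar local solvability of analytic involutive systems (see Seiler \cite{seiler}). We need only the following linear version of Hadamard's lemma.

\begin{lemma}\label{factor}
Suppose that the constraints \eqref{constr} are complete, and that the operators $T_r$ satisfy $T_rg^r=0$, identically in $[\mbu]$, for every admissible $\mbg$. Then, near any point $\mbx_0$, there are operators $R_l$ such that $T_r=R_l\circ\msD^l_r$ for all $r$.
\end{lemma}

\begin{proof}
Take a list $\mbz$ as above, of length $n$, that contains every derivative occurring in $T_rg^r$. Let $V_\mbx\subset\mathbb{R}^n$ be the space of values $\mbz(\mbx)$ for admissible $\mbg$, and let $d=\dim V_{\mbx_0}$. Choose $d$ admissible tuples whose lists are linearly independent at $\mbx_0$. By completeness, there are consequences $\beta^1,\dots,\beta^{n-d}$, involving only $\mbz$, that are linearly independent at $\mbx_0$. Both sets remain independent for nearby $\mbx$. Therefore $\dim V_\mbx\geq d$, and the $\beta^a$ are a basis for the linear forms that vanish on $V_\mbx$.\footnote{If $\mbg$ is regarded as a formal power series, the argument is the same: the constancy of $\dim V_\mbx$ is then one of the regularity assumptions in the definition of an involutive system.} One such form is $T_rg^r$, so
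\[
T_rg^r=k_a(\mbx,[\mbu])\,\beta^a
\]
identically in $\mbz$. By Cramer's rule, the $k_a$ are as regular as the given coefficients. Writing $\beta^a=b^{a\mbJ}_l\mbD_\mbJ(\msD^l_rg^r)$, take $R_l=k_ab^{a\mbJ}_l\mbD_\mbJ$.
\end{proof}

In practice, one finds $R_l$ by using the constraints to eliminate derivatives of $\mbg$ from $T_rg^r$ and recording what has been subtracted.

\section{Conservation laws that depend on constrained functions}

Consider a family of conservation laws $\mcC(\mbx,[\mbu],[\mbg])$ that is linear homogeneous in $\mbg$, so that
\[
\mcC=P_rg^r,\qquad P_r=p_r^\mbJ\mbD_\mbJ,\qquad p_r^\mbJ=\frac{\p\mcC}{\p g^r_\mbJ}\,.
\]
For every admissible $\mbg$, we have $\mcC|_0=0$ and $\mcC=D_iF^i(\mbx,[\mbu],[\mbg])$. Replacing $\mbg$ by $\varepsilon\mbg$ and differentiating at $\varepsilon=0$ makes the flux linear in $\mbg$. Hence there are operators $F^i_r$ such that
\begin{equation}\label{flux}
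P_rg^r=D_i(F^i_rg^r)\qquad\text{for all admissible }\mbg.
\end{equation}

The coefficients $p_r^\mbJ$ are not determined by the family, because multiples of the constraints may be added to $\mcC$. The convention mentioned in the Introduction is that $\mcC$ is written so that it vanishes by virtue of the PDEs alone:
\begin{equation}\label{conv}
p_r^\mbJ\big|_0=0.
\end{equation}
This holds for the representations $f^{\mu,\mbJ}\mbD_\mbJ\mcA_\mu$ and $\mcQ^\mu\mcA_\mu$ on which the proof in \cite{hydking} is based. It can always be arranged by replacing $\mcC$ with $\mcC-\mcC|_0$, which changes no member of the family.

\begin{theorem}[Hydon \& King]\label{main}
Let $\mcC$ be a family of conservation laws of $\mcA=0$, written as above, that is linear homogeneous in $\mbg$, and let the constraints \eqref{constr} on $\mbg$ be complete.
\begin{enumerate}
\item There are functions $\lambda_l(\mbx,[\mbu])$ that satisfy
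\begin{equation}\label{det}
(-\mbD)_\mbJ\left(\frac{\p\mcC}{\p g^r_\mbJ}\right)+(\msD^l_r)^\dagger\lambda_l=0,\qquad r=1,2,\dots.
\end{equation}
\item Any operators $\msD^r$ for which $\msD^r(\msD^l_r)^\dagger\lambda_l=0$ give a syzygy,
\begin{equation}\label{syz}
\msD^r(-\mbD)_\mbJ\left(\frac{\p\mcC}{\p g^r_\mbJ}\right)=0.
\end{equation}
\item For every solution $\mblam$ of \eqref{det} and every admissible $\mbg$, the expression
\[
\mcC_{\mblam}:=\lambda_l\msD^l_rg^r-g^r(\msD^l_r)^\dagger\lambda_l
\]
is a conservation law that is equivalent to $\mcC$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{flux} and Lemma \ref{factor}, there are operators $R_l$ such that
\begin{equation}\label{key}
D_i\circ F^i_r=P_r+R_l\circ\msD^l_r.
\end{equation}
Take adjoints, using \eqref{adj}, and apply both sides to the constant $1$. As $D_i1=0$, the result is
\[
0=P_r^\dagger1+(\msD^l_r)^\dagger\big(R_l^\dagger1\big).
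\]
This is \eqref{det}, with
\begin{equation}\label{formula}
\lambda_l=R_l^\dagger1.
\end{equation}
Applying $\msD^r$ to \eqref{det} gives \eqref{syz}.

Now let $\mblam$ be any solution of \eqref{det}. For admissible $\mbg$, we have $\mcC_{\mblam}=g^r(-\mbD)_\mbJ p_r^\mbJ$, so \eqref{parts} gives
\[
\mcC-\mcC_{\mblam}=p_r^\mbJ\,\mbD_\mbJ g^r-g^r(-\mbD)_\mbJ p_r^\mbJ=D_iB^i,
\]
where every term of $B^i$ has a factor $\mbD_\mbI p_r^\mbJ$. By \eqref{conv}, $B^i|_0=0$. Thus $\mcC_{\mblam}$ differs from $\mcC$ by a trivial conservation law.
\end{proof}

In \cite{hydking}, the third statement carries the proviso that some $g^r$ is constrained. This is not needed here: if there are no constraints, then $\mcC_{\mblam}=0$ and the proof shows that the family is trivial. A countable sum of uncoupled families, such as $g^k\mcC_k$ with $D_ig^k=0$, is dealt with term by term.

Formula \eqref{formula} means that there is no need to solve the differential equations \eqref{det} once a flux is known.

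\begin{example}
The KP equation is treated in \cite{hydking} as the system with components
\[
\mcA_1=v_x-u_{yy},\qquad \mcA_2=u_t+2uu_x+u_{xxx}-v.
\]
Let $h=\tfrac16y^3g_t+xyg$. Subject to $g_x=0$ and $g_y=0$, the family $\mcC=yg\mcA_2-h\mcA_1$ has the flux
\[
F^t=ygu,\qquad F^x=yg(u_{xx}+u^2)-hv,\qquad F^y=hu_y-\big(\tfrac12y^2g_t+xg\big)u.
\]
For unrestricted $g$, the divergence of this flux is $\mcC+R_1(g_x)+R_2(g_y)$, where
\[
R_1=y(u_{xx}+u^2)-xyv-\tfrac16y^3vD_t,\qquad
R_2=xyu_y-xu+\big(\tfrac16y^3u_y-\tfrac12y^2u\big)D_t.
\]
From \eqref{formula},
\[
\lambda_1=y(u_{xx}+u^2)-xyv+\tfrac16y^3v_t,\qquad
\lambda_2=xyu_y-xu-\tfrac16y^3u_{ty}+\tfrac12y^2u_t.
\]
Then $\mcC_{\mblam}=D_x(g\lambda_1)+D_y(g\lambda_2)$, in agreement with the reduced family in \cite{hydking}.
\end{example}

The convention \eqref{conv} was not used in deriving the identities \eqref{det} and \eqref{syz}, although it is what makes \eqref{syz} a relation between the $\mcA_\mu$. By contrast, the third statement depends on it.

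\begin{example}\label{exconv}
Take one independent variable $t$, the equation $u_t=0$ and the constraint $g_t=0$. The family $\mcC=gu_t$ is nontrivial, because every flux for $u_t$ is $u$ plus a constant, and this does not vanish on all solutions. Theorem \ref{main} holds with $\lambda=u$ and $\mcC_\lambda=D_t(gu)$. The same family can also be written as $gu_t+g_tu$, which violates \eqref{conv}. For that expression, \eqref{det} reduces to $D_t\lambda=0$, so $\mcC_\lambda=0$ for all admissible $g$. Therefore $\mcC_\lambda$ is not equivalent to $\mcC$, whichever solution $\lambda$ is used.
\end{example}

\noindent\textbf{Note.}\ The factorization in Lemma \ref{factor} is implicit in the theorem itself, so it is not an extra cost of this approach. Suppose that the operators $T_r$ have coefficients depending on $\mbx$ only, and that $T_rg^r=0$ for all admissible $\mbg$. For the equation $u=0$ and the family $\mcC=u\,T_rg^r$, condition \eqref{det} reads
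\[
T_r^\dagger u+(\msD^l_r)^\dagger\lambda_l=0.
\]
Let $\Lambda_l$ be the linearization of $\lambda_l$ at $u=0$. Linearizing this condition and taking adjoints gives $T_r=-\Lambda_l^\dagger\circ\msD^l_r$.

\section{Concluding remarks}

The extended Noether $1\tfrac12$ theorem follows from the operator identity \eqref{key} and one integration by parts. Each hypothesis is used once. Completeness provides the factorization, the divergence form makes the left-hand side of \eqref{key} disappear, and vanishing on solutions gives the equivalence. The Lagrange multipliers are constructed, so no multiplier rule has to be justified.

Once the family is written so that \eqref{conv} holds, the PDEs enter only through the fact that the functions vanishing on solutions form a differential ideal. Consequently, the proof applies whether or not the system has syzygies, and it does not use the solved form of the equations. For Euler--Lagrange equations, take $\mcC=Q^\alpha\mathbf{E}_{u^\alpha}(L)$, where $Q^\alpha$ are the components of a variational symmetry characteristic that is linear in $\mbg$. Theorem \ref{main} then gives the identities and conservation laws of Hydon \& Mansfield \cite{hydman}, and \eqref{formula} gives their Lagrange multipliers up to sign.

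\end{document}
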